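\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\lo}{{\rm lo}}
\newcommand{\hi}{{\rm hi}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\VT}{\mathcal V_T}
\newcommand{\U}{\mathcal U}
\newcommand{\I}{\mathcal I}

\begin{document}

\title{The Wigner-Poisson-Fokker-Planck system:\\ global-in-time solution for optimal velocity weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the three-dimensional Wigner-Poisson-Fokker-Planck system in the spaces $L^2(\R^6;m(|v|)^2dx\,dv)$. For non-decreasing weights of at most quadratic growth, we prove that the Cauchy problem is globally well-posed if and only if $\int^\infty r\log r\,m(r)^{-2}dr<\infty$. For $m=\jp v^s$ this means $s>1$. The data may have any size and sign. The diffusion may be degenerate or absent, so the Wigner-Poisson system is included. In particular, the theorem of Arnold, Dhamo and Manzini, which concerns $s=2$ and uniformly elliptic diffusion, holds without its dispersive hypothesis on the initial datum.

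The electric field is in general not square integrable. We control it by comparison with the field of a small solution, using a dispersive estimate for the Wigner equation with an unbounded long-range potential.
\end{abstract}

\section{Introduction}

Our aim is to determine the velocity-weighted $L^2$-spaces in which the Wigner-Poisson-Fokker-Planck (WPFP) system is globally well-posed. The system models a Coulomb gas of quantum particles in contact with a heat bath. Its unknown is the real Wigner function $w(t,x,v)$, $x,v\in\R^3$, which solves
\begin{gather}
w_t=Aw+\Theta[V]w,\qquad w(0)=w_0,\label{eq:wfp}\\
-\Delta V=n[w]:=\int_{\R^3}w\,dv.\label{eq:poisson}
\end{gather}
Here
\[
Aw=-v\cdot\nabla_xw+\beta\diver_v(vw)+\sigma\Delta_vw+2\gamma\diver_v\nabla_xw+\alpha\Delta_xw .
\]
If $\eta$ denotes the Fourier variable of $v$, then $\Theta[V]$ is multiplication by
\[
i\,\delta V(x,\eta):=i\,[V(x+\eta/2)-V(x-\eta/2)].
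\]
Throughout, we assume only
\begin{equation}\label{eq:coeff}
\alpha,\beta,\sigma\ge0,\qquad \alpha\sigma\ge\gamma^2 .
\end{equation}
This covers all coefficients satisfying the Lindblad condition $\alpha\sigma\ge\gamma^2+\beta^2/16$. It also covers the Wigner-Poisson (WP) system, in which all four coefficients vanish.

The $L^2$-norm of $w$ is controlled by the equation, but it does not give a meaning to $n[w]$. Earlier work deals with this in several ways.

a) For density operators of trace class one can leave the kinetic framework; see \cite{BM,Cas} for WP and \cite{AS} for WPFP. Kinetic $L^1$-methods were developed in \cite{ALMS,CLN}. All these results concern finite mass.

b) For infinite systems, Frank and Sabin \cite{FS} solve the Hartree equation in Schatten classes of exponent smaller than $2$, whereas $w\in L^2$ corresponds to the exponent $2$. The papers \cite{LS,CHP,HH} treat perturbations of homogeneous states, for interactions of finite total mass.

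c) Velocity weights were used in \cite{ACD} for a periodic one-dimensional problem, and in \cite{Ma} for local solutions on bounded domains.

d) The closest result is due to Arnold, Dhamo and Manzini \cite[Theorem 4.1]{ADM1}. They take uniformly elliptic diffusion, $\alpha\sigma>\gamma^2$, and $\jp v^2w_0\in L^2$, where $\jp v=(1+|v|^2)^{1/2}$. They obtain a global solution provided that, for some $\omega<1$ and every $T$,
\begin{equation}\tag{A}
\Big\|\int w_0(x-\vartheta(t)v,v)\,dv\Big\|_{L^{6/5}}\le C_T\,\vartheta(t)^{-\omega},\qquad 0<t\le T .
\end{equation}
Here $\vartheta(t)=\int_0^te^{-\beta r}dr$. Condition (A) is a real restriction: it fails for $w_0=\jp x^{-2}e^{-|v|^2}$.

e) In \cite{ADM2} the same authors drop the weight and treat both the elliptic and the hypoelliptic case. They define the potential by a formula that is nonlocal in time, and they still need a dispersive hypothesis on $w_0$.

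\medskip
We show that neither (A) nor diffusion is needed, and we find the exact condition on the weight. For radial non-decreasing weights $m$ of at most quadratic growth, WPFP is globally well-posed in $X_m=L^2(\R^6;m^2dx\,dv)$ if and only if
\begin{equation}\tag{W}
I(m):=\int_{\R^3}\frac{\log(e+|v|)}{\jp v\,m(v)^2}\,dv<\infty
\end{equation}
(Theorem \ref{thm:main}). For $m=\jp v^s$ this reads $s>1$, and for $m\simeq\jp v\log^a(e+|v|)$ it reads $a>1$. When (W) fails, the solution map is discontinuous even as a map into distributions. We also solve the unweighted problem of e) for all coefficients \eqref{eq:coeff} (Theorem \ref{thm:unweighted}).

From \cite{ADM1} we take the divergence form of $\Theta[V]$ and the idea of a linear Volterra inequality for $\|\nabla V\|_2$. Without (A) that norm can be infinite, because of the low frequencies of $V$. We therefore split $w_0$ into a small and a smooth part, as Calder\'on \cite{Cal} did for the Navier-Stokes equations. We put the long-range field of the small solution into the linear propagator, and estimate only the difference of the two fields in $L^2$. This requires a dispersive estimate for the perturbed propagator. For Schr\"odinger operators such estimates go back to Fujiwara \cite{Fu}. Ours allows for friction, diffusion and systems, and is proved by commutators in the spirit of Beals \cite{Be}. The density is defined by a velocity averaging argument (cf.\ \cite{DL}), whose diffusion-free part is related to the density estimates of \cite{CHP}. As in \cite{LS,ADM2,HH}, the fixed point argument acts on a macroscopic quantity, here the potential.

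Section 2 sets up the spaces, the linear equation and the potential. Section 3 contains the dispersive estimate, uniqueness, and existence for small data. In Section 4 we derive the a-priori estimates and prove the main theorem. Three technical proofs are placed in the Appendix.

\section{The functional setting}

We write $\check u(\xi,v)$, $\tilde u(x,\eta)$ and $\hat u(\xi,\eta)$ for the unnormalized Fourier transforms of $u$ in $x$, in $v$, and in both variables. We work on an arbitrary interval $[0,T]$. Constants may depend on the coefficients and on an upper bound for $T$.

\subsection{State space and potentials}

A \emph{weight} is a positive radial function $m(v)$ that is non-decreasing in $|v|$. It has \emph{order} $s\in[1,2]$ if $m/\jp v^s$ is non-increasing in $|v|$. Then $|\nabla m|\le 2m/\jp v$, and by distinguishing the cases $|k|\le\jp v/2$ and $|k|>\jp v/2$ we get
\begin{equation}\label{eq:m}
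|m(v+k)-m(v)|\le C\,m(v)\Big(\frac{|k|}{\jp v}+\frac{|k|^s}{\jp v^s}\Big).
\end{equation}
Every weight of order $s$ has order $2$. If such a weight satisfies (W), monotonicity gives $\jp v\le CI(m)^{1/2}m$. We write $X=X_m$. In Sections 2 and 3, constants depend on $m$ only through $s$ and, where (W) is assumed, through an upper bound for $I(m)$.

Potentials are real and are described by their Fourier transforms. We split $V=V_\lo+V_\hi$ into the frequencies $|k|\le1$ and $|k|>1$. For $1\le b\le2$ we set
\begin{gather*}
|V|_\lo=\int_{|k|\le1}|k||\hat V|\,dk,\qquad |V|_b=\big\||k|^b\hat V\big\|_{L^2(|k|>1)},\qquad
|V|_*=\sup_{N\ge1}N^{3/2}\|\hat V\|_{L^2(N<|k|\le2N)},\\
\|V\|_{b,T}=\big\|\,|V|_\lo+|V|_b\big\|_{L^2(0,T)} .
\end{gather*}
Let $\VT$ be the Banach space of time-dependent potentials with $\|V\|_{2,T}<\infty$. The part $V_\lo$ may be unbounded and is defined only up to a constant, but all its derivatives are bounded by $|V|_\lo$. We call $V\in\VT$ \emph{regular} if $\hat V$ vanishes outside an annulus $\epsilon\le|k|\le1/\epsilon$. The truncations of any $V\in\VT$ to these annuli converge to $V$ in $\VT$, and truncation increases none of the norms above.

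Following \cite{ADM1}, let $\Gamma[E]$ multiply $\tilde u$ by $\int_{-1/2}^{1/2}E(x+r\eta)\,dr$. Then $\Theta[V]=\diver_v\Gamma[\nabla V]$, and we use this identity to define $\Theta[V_\lo]$.

\begin{lemma}\label{lem:theta}
Let $m$ have order $s$.
\begin{enumerate}
\item[(a)] The operators $\Gamma[\nabla V_\lo]$, $\Gamma[\nabla^2V_\lo]$, $\Theta[\nabla V_\lo]$ on $X$ and $[m,\Theta[V_\lo]]:X\to L^2$ have norm at most $C|V|_\lo$.
\item[(b)] If $3/2<b\le2$ and $b\ge s$, then $\Theta[V_\hi]:X\to X$ and $[m,\Theta[V_\hi]]:X\to L^2$ have norm at most $C|V|_b$.
\item[(c)] If $s<3/2$, then $[m,\Theta[V_\hi]]:X\to L^2$ has norm at most $C|V|_*$.
\item[(d)] $\|\Theta[\psi]u\|_2\le C\|\psi\|_3\|\jp vu\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\begin{align*}
\Theta[V]u&=\frac{i}{(2\pi)^3}\sum_\pm\pm\int\hat V(k)e^{ik\cdot x}u(x,v\pm k/2)\,dk,\\
\Gamma[E]u&=\frac1{(2\pi)^3}\int\!\!\int_{-1/2}^{1/2}\hat E(k)e^{ik\cdot x}u(x,v+rk)\,dr\,dk .
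\end{align*}
So (a) follows from \eqref{eq:m} and Minkowski's inequality.

On $\check u$, the two terms of $\Theta$ act by the shifts $(\xi,v)\mapsto(\xi-k,v\pm k/2)$. These leave $\xi\pm2v$ fixed. By \eqref{eq:m}, up to a dilation, the commutator is thus controlled by the norms on $L^2(\R^3)$ of
\[
\mathcal K_a\phi=\big(|k|^a|\hat V_\hi|\big)*\big(\jp{\cdot}^{-a}\phi\big),\qquad a=1,s .
\]
In case (b), $\|\mathcal K_a\|\le\|\mathcal K_0\|+\|\mathcal K_b\|$. By Young's inequality this is at most $\|\hat V_\hi\|_1+|V|_b\|\jp\cdot^{-b}\|_2\le C|V|_b$. Moreover, $\Theta[V_\hi]$ is bounded on $L^2$ by $2\|V_\hi\|_\infty\le C|V|_b$.

In case (c), let $|V|_*=1$. Since $a<3/2$, for all $N>0$ the set $\{|k|^a|\hat V_\hi|>\lambda\}$ has measure at most $C(N^3+\lambda^{-2}N^{2a-3})$. Taking $N^{3-a}=1/\lambda$ shows that $|k|^a\hat V_\hi$ is bounded in $L^{3/(3-a),\infty}$. We conclude by O'Neil's inequalities \cite{ON} for Lorentz spaces: if $1/p=1/2+a/3$, then $L^{3/a,\infty}\cdot L^2\subset L^{p,2}$ and $L^{3/(3-a),\infty}*L^{p,2}\subset L^2$.

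For (d), apply H\"older's inequality and the embedding $H^1\subset L^6$ in the variable $\eta$, as in \cite{ADM1}.
\end{proof}

\subsection{The linear equation}

Put $q(\xi,\eta)=\alpha|\xi|^2+2\gamma\xi\cdot\eta+\sigma|\eta|^2\ge0$ and $\eta_t=e^{-\beta t}\eta+\vartheta(t)\xi$. The semigroup $S(t)=e^{tA}$ is given by
\[
\widehat{S(t)u}(\xi,\eta)=\hat u(\xi,\eta_t)\exp\Big(-\int_0^tq(\xi,\eta_r)\,dr\Big).
\]
In particular,
\begin{equation}\label{eq:nS}
\widehat{n[S(t)u]}(\xi)=d(t,\xi)\,\hat u(\xi,\vartheta(t)\xi),\qquad 0<d\le1,\quad d(t,0)=1 .
\end{equation}
The operator $L_V=\partial_t-A-\Theta[V]$ satisfies
\begin{equation}\label{eq:comm}
L_V\partial_{x_j}=\partial_{x_j}L_V+\Theta[\partial_jV],\qquad
L_V\partial_{v_j}=\partial_{v_j}L_V-\partial_{x_j}+\beta\partial_{v_j}.
\end{equation}
For regular $V$, the symbol $\delta V$ is bounded together with all its derivatives, with bounds in $L^2(0,T)$. The Dyson series for $L_Vw=0$ then converges in the Schwartz class if the datum belongs to it. All our computations will be made in this situation.

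\begin{lemma}\label{lem:linear}
Let $m$ have order $s$, and let $3/2<b\le2$, $b\ge s$. For $V\in\VT$ and $w_0\in X$, equation \eqref{eq:wfp} has exactly one distributional solution $w=:\U_Vw_0$ in $C([0,T];X)$. It depends continuously on $(V,w_0)$ with respect to $\|\cdot\|_{b,T}$ and $\|\cdot\|_X$, and
\begin{align}
\|w(t)\|_2&\le e^{3\beta t/2}\|w_0\|_2,\label{eq:L2}\\
\|w(t)\|_X&\le\|w_0\|_X\exp\Big(C\int_0^t(1+|V|_\lo+|V|_b)\,dt'\Big).\label{eq:energy}
\end{align}
If $s<3/2$, then \eqref{eq:energy} also holds with $|V|_*$ in place of $|V|_b$.
\end{lemma}

The proof is in the Appendix.

\subsection{The self-consistent potential}

Functions in $X$ need not be integrable in $v$, but solutions of kinetic equations have a density nevertheless. Let $\chi\in C_c^\infty(\R^3)$ equal $1$ near $0$, and put $\chi_R(v)=\chi(v/R)$. The Newton potential of a density $n$ has Fourier transform $\hat n/|k|^2$.

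\begin{prop}\label{prop:density}
Let $m$ have order $2$ and satisfy (W). Let $w\in C([0,T];X)$ solve $w_t-Aw=F+\diver_{x,v}G$ with $F,G\in L^2(0,T;X)$. As $R\to\infty$, the Newton potentials of $n[\chi_Rw]$ converge in $\VT$ to a limit $V[w]$ that does not depend on $\chi$, and
\begin{equation}\label{eq:avg}
\|V[w]\|_{2,T}\le C\big(\|w\|_{L^\infty(0,T;X)}+\|F\|_{L^2(0,T;X)}+\|G\|_{L^2(0,T;X)}\big).
\end{equation}
\end{prop}

\begin{proof}
Assume first that $w,F,G$ have bounded support in $v$. Define
\[
\kappa(\rho)=\int m^{-2}\min\Big(1,\frac1{\rho|v|}\Big)dv,\qquad\text{so that}\qquad
\kappa(1)+\int_0^1\kappa(\rho)\,d\rho\le CI(m).
\]
We claim that for $0<\ell\le\max(1,T)$
\begin{equation}\label{eq:ray}
\int_0^\ell|\hat u(\xi,\vartheta(r)\xi)|^2dr\le C\ell\,\kappa(\ell|\xi|)\,\|m\check u(\xi,\cdot)\|_2^2 .
\end{equation}
Choose an integrable $\varphi\ge1_{[0,1]}$ with $\hat\varphi$ supported in $[-1,1]$. After the substitution $\tau=\vartheta(r)$, the left side is at most
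\[
C\int\varphi(\tau/\ell)|\hat u(\xi,\tau\xi)|^2d\tau\le C\ell\iint_{\ell|\xi\cdot(v-v')|\le1}|\check u(\xi,v)||\check u(\xi,v')|\,dv\,dv' .
\]
By Schur's test this is at most $C\ell\|m\check u(\xi,\cdot)\|_2^2$ times the largest integral of $m^{-2}$ over a slab of width $2/(\ell|\xi|)$. Such a slab covers a fraction at most $\min(1,1/(\ell|\xi|\rho))$ of the sphere $|v|=\rho$. This proves \eqref{eq:ray}.

Let $n=n[w]$. Duhamel's formula from time $t-\theta$, together with \eqref{eq:nS}, gives for $0\le\theta\le t$
\begin{equation}\label{eq:duh}
|\hat n(t,\xi)|\le|\hat w(t-\theta,\xi,\vartheta(\theta)\xi)|+C\int_0^\theta\big(|\hat F|+|\xi||\hat G|\big)(t-r,\xi,\vartheta(r)\xi)\,dr .
\end{equation}
For $|\xi|\le1$ take $\theta=t$. By \eqref{eq:ray} with $\ell=\max(1,T)$ and the Cauchy-Schwarz inequality,
\[
\int_{|\xi|\le1}|\xi|^{-1}\|\hat u(\xi,\vartheta(\cdot)\xi)\|_{L^2(0,T)}\,d\xi\le C\Big(\int_0^1\kappa\Big)^{1/2}\|u\|_X .
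\]
We apply this to $u=w(0),F(t'),G(t')$. Minkowski's inequality then bounds $|V[w]|_\lo$ in $L^2(0,T)$.

For $|\xi|>1$ put $\ell=1/|\xi|$. If $t\ge\ell$, average \eqref{eq:duh} over $\theta\in(0,\ell)$. If $t<\ell$, take $\theta=t$. The Cauchy-Schwarz inequality and \eqref{eq:ray} give
\[
\int_0^T|\hat n(t,\xi)|^2dt\le C\|m\check w(0,\xi,\cdot)\|_2^2+C\int_0^T\big(\|m\check w\|_{L^2_v}^2+\ell^2\|m\check F\|_{L^2_v}^2+\ell^2|\xi|^2\|m\check G\|_{L^2_v}^2\big)(t,\xi)\,dt .
\]
Integration in $\xi$ completes the proof of \eqref{eq:avg} in this case.

In general, $\chi_Rw$ solves an equation of the same form, since $\chi_R\diver G=\diver(\chi_RG)-\nabla\chi_R\cdot G$ and
\[
\chi_RAw=A(\chi_Rw)+(\sigma\Delta\chi_R-\beta v\cdot\nabla\chi_R)w-2\sigma\diver_v(w\nabla\chi_R)-2\gamma\diver_x(w\nabla\chi_R).
\]
Its sources converge to $F,G$ in $L^2(0,T;X)$, and $\chi_Rw\to w$ in $C([0,T];X)$. It remains to apply \eqref{eq:avg} to the difference of two truncations.
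\end{proof}

The proposition applies to $\U_Vw_0$, with $F=\Theta[V_\hi]w$ and $G=(0,\Gamma[\nabla V_\lo]w)$. Hence
\[
\Phi(V,w_0):=V[\U_Vw_0]\in\VT
\]
is well defined and linear in $w_0$. For $b$ as in Lemma \ref{lem:linear}, it is continuous with respect to $\|V\|_{b,T}$ and $\|w_0\|_X$, and
\begin{equation}\label{eq:Phi}
\|\Phi(V,w_0)\|_{2,T}\le C(1+\|V\|_{b,T})\,\|\U_Vw_0\|_{L^\infty(0,T;X)} .
\end{equation}

A \emph{solution of WPFP} on $[0,T]$ is a function $w\in C([0,T];X)$ that solves \eqref{eq:wfp} in distributions for some $V\in\VT$ with $V=V[w]$. Solutions thus correspond to fixed points of $\Phi(\cdot,w_0)$.

\begin{remark}\label{rem:uncond}
Suppose that $1/m\in L^2(\R^3)$, as for $m=\jp v^s$ with $s>3/2$. Then every $w\in C([0,T];X)$ has a density in $C([0,T];L^2)$ in the ordinary sense, and its Newton potential lies in $\VT$. In this case the definition imposes nothing beyond $w\in C([0,T];X)$ and \eqref{eq:wfp}--\eqref{eq:poisson}.
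\end{remark}

\section{Uniqueness, and existence for small data}

In this section $m$ has order $2$ and satisfies (W). We use the Abel operator
\[
\I y(t)=\int_0^t(t-t')^{-1/2}y(t')\,dt' .
\]
It has spectral radius zero on $L^\infty(0,T)$. For $a\ge0$, Minkowski's inequality gives
\begin{equation}\label{eq:abel}
\|\I a\|_{L^p(0,t)}\le\I\big(\|a\|_{L^p(0,\cdot)}\big)(t).
\end{equation}

\subsection{The linear equation: dispersive estimates}

Sources in divergence form keep this form under the low-frequency flow. To see this, let $V$ be regular, and let the vector fields $f,g$ solve
\begin{equation}\label{eq:system}
L_Vf=g,\qquad L_Vg=-\beta g-\Gamma[\nabla^2V_\lo]f+G .
\end{equation}
We have $\sum_j\Theta[\partial_jV_\lo]f_j=\diver_v(\Gamma[\nabla^2V_\lo]f)$. So \eqref{eq:comm} yields
\begin{equation}\label{eq:div}
L_V(\diver_xf+\diver_vg)=\diver_vG+\sum_j\Theta[\partial_jV_\hi]f_j .
\end{equation}
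By \eqref{eq:energy}, Lemma \ref{lem:theta}(a) and Gronwall's lemma,
\begin{equation}\label{eq:sysenergy}
\|(f,g)(t)\|_X\le C(\|V\|_{2,T})\Big(\|(f,g)(0)\|_X+\int_0^t\|G\|_X\,dt'\Big).
\end{equation}

The next lemma is proved in the Appendix. Functions of $(x,\eta)$ act as multipliers on $\tilde f$.

\begin{lemma}\label{lem:disp}
Let $0<\tau\le T$ and let $W=W_\lo$ be regular. Let $B(t,x,\eta)$ be a matrix-valued function all of whose $(x,\eta)$-derivatives lie in $L^1(0,\tau;L^\infty)$. Assume that
\[
\int_0^\tau\Big(|W|_\lo+\sum_{|\mu|\le4}\|\partial^\mu B\|_\infty\Big)dt\le K .
\]
Let $L_Wf=Bf$ and $f(0)=a(x+r\eta)h$, where $|r|\le1/2$, $a\in C_b^\infty(\R^3)$ and $h$ is a Schwartz function. Then
\[
\|n[f(\tau)]\|_2\le C(K)\,\tau^{-3/2}\|a\|_2\|h\|_2 .
\]
\end{lemma}

The following consequence extends the basic dispersive estimate of \cite{ADM1}, which is the case $W=0$.

\begin{prop}\label{prop:disp}
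Let $W=W_\lo$ be regular, and let $U(t,t')$ be the propagator of $L_W$. Let $\psi\in C_b^\infty(\R^3)$, let $h$ be a Schwartz function, and put $u=U(t,t')\Theta[\psi]h$ and $\tau=t-t'>0$. Then
\begin{align}
\|n[u]\|_2&\le C\tau^{-3/2}\|\psi\|_2\|h\|_2,\label{eq:disp1}\\
\|\nabla V[u]\|_2&\le C\tau^{-1/2}\|\nabla\psi\|_2\|h\|_2,\label{eq:disp2}
\end{align}
where $V[u]$ is the Newton potential of $n[u]$ and $C=C(\|W\|_{1,T})$.
\end{prop}

\begin{proof}
The first bound is Lemma \ref{lem:disp} with $B=0$ and $r=\pm1/2$.

For the second, solve \eqref{eq:system} with $V=W$, $G=0$ and data $(0,\Gamma[\nabla\psi]h)$ at time $t'$. By \eqref{eq:div}, $u=\diver_xf(t)+\diver_vg(t)$. Hence $n[u]=\diver_xn[f(t)]$ and $\|\nabla V[u]\|_2\le\|n[f(t)]\|_2$. The pair $(f/\tau,g)$ solves a system as in Lemma \ref{lem:disp}, with
\[
B=\begin{pmatrix}0&1/\tau\\-\tau\Gamma[\nabla^2W]&-\beta\end{pmatrix}.
\]
The corresponding constant $K$ is bounded uniformly in $\tau$. The datum is an average over $r$ of data of the required form, with $a=\partial_j\psi$. Therefore $\|n[f(t)]\|_2\le C\tau\cdot\tau^{-3/2}\|\nabla\psi\|_2\|h\|_2$.
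\end{proof}

\subsection{The non-linear equation}

The operator $\Theta[V_\lo]$ loses regularity in $v$. We therefore compare potentials in the weaker norm $\|\cdot\|_{1,t}$.

\begin{prop}\label{prop:lip}
If $\|V\|_{2,T},\|V'\|_{2,T}\le K$, then for $t\le T$
\[
\|\Phi(V,w_0)-\Phi(V',w_0)\|_{1,t}\le C(K)\|w_0\|_X\int_0^t(t-t')^{-1/2}\|V-V'\|_{1,t'}\,dt' .
\]
\end{prop}

\begin{proof}
By continuity and linearity we may assume that $V,V'$ are regular and that $w_0$ is a Schwartz function with $\|w_0\|_X=1$. Let $w=\U_Vw_0$, $w'=\U_{V'}w_0$ and $D=V-V'$. Then $L_V(w-w')=\Theta[D]w'$. Put
\[
a=|D|_\lo+|D|_1,\qquad y(t)=\|a\|_{L^2(0,t)},\qquad z(t)=\int_0^ta\le Cy(t).
\]

Solve \eqref{eq:system} with zero data and $G=\Gamma[\nabla D_\lo]w'$. By \eqref{eq:sysenergy}, $\|(f,g)(t)\|_X\le Cz(t)$. The equation for $f$ also gives $\|f\|_{L^\infty(0,t;X)}\le C\|g\|_{L^2(0,t;X)}$. We apply Proposition \ref{prop:density} to the components of $f$ and use $z\le C\I a$ and \eqref{eq:abel}:
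\[
\|V[\diver_xf]\|_{1,t}\le C\sum_j\|V[f_j]\|_{2,t}\le C\|g\|_{L^2(0,t;X)}\le C\|z\|_{L^2(0,t)}\le C\,\I y(t).
\]
The term $\diver_vg$ has zero density.

By \eqref{eq:div}, the remainder $u=w-w'-\diver_xf-\diver_vg$ satisfies
\[
L_Vu=\Theta[D_\hi]w'-\sum_j\Theta[\partial_jV_\hi]f_j,\qquad u(0)=0 .
\]
We estimate it without weight. We have $\|D_\hi\|_3\le Ca$ and $\|\nabla V_\hi\|_3\le C|V|_2$. So Lemma \ref{lem:theta}(d) and \eqref{eq:L2} give
\[
\|u(t)\|_2\le C\int_0^t(a+|V|_2\,z)\,dt'\le Cz(t).
\]
Now move $\Theta[V_\hi]u$ to the right side and use Duhamel's formula for $L_{V_\lo}$. We apply \eqref{eq:disp2} to the three sources, with $\psi=D_\hi$, $\partial_jV_\hi$ and $V_\hi$. This yields
\[
\|\nabla V[u](t)\|_2\le C\,\I\big(a+|V|_2\,z\big)(t).
\]
Since $\||V|_2\,z\|_{L^2(0,t)}\le Kz(t)$, \eqref{eq:abel} gives $\|V[u]\|_{1,t}\le C\,\I y(t)$.
\end{proof}

\begin{corollary}\label{cor:fixed}
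\begin{enumerate}
\item[(a)] Consider two solutions of WPFP with data $w_0,w_0'$ and potentials $V,V'$, all bounded by $K$ in $X$ and $\VT$ respectively. Then $\|V-V'\|_{1,T}\le C(K)\|w_0-w_0'\|_X$. In particular, solutions are unique.
\item[(b)] If a sequence of iterates $V^{j+1}=\Phi(V^j,w_0)$ is bounded in $\VT$, then $\Phi(\cdot,w_0)$ has a fixed point obeying the same bound.
\item[(c)] There is $\delta_0>0$, depending only on the coefficients, on $T$ and on a bound for $I(m)$, with the following property. For $\|w_0\|_X\le\delta_0$ there is a solution on $[0,T]$ with $\|V\|_{2,T}\le\|w_0\|_X/\delta_0$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), the function $y(t)=\|V-V'\|_{1,t}$ satisfies $y\le C\|w_0-w_0'\|_X+C\I y$, by Proposition \ref{prop:lip}, \eqref{eq:energy} and \eqref{eq:Phi}. In (b), Proposition \ref{prop:lip} shows that $\sum_j\|V^{j+1}-V^j\|_{1,T}<\infty$. The limit lies in $\VT$ by Fatou's lemma, and it is a fixed point by the same proposition. For (c), \eqref{eq:energy} and \eqref{eq:Phi} give $\|\Phi(V,w_0)\|_{2,T}\le C_1\|w_0\|_X$ on the unit ball of $\VT$. Take $\delta_0=1/C_1$ and apply (b) with $V^0=0$.
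\end{proof}

\section{Global-in-time solution, a-priori estimates}

We can now state the main result.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:coeff}, and let $m$ be a weight of order $2$.
\begin{enumerate}
\item[(i)] Let (W) hold. Then for every $w_0\in X_m$ the WPFP system has a unique global solution $w\in C([0,\infty);X_m)$. For every $T$, the map $w_0\mapsto(w,V)$ is continuous from $X_m$ to $C([0,T];X_m)\times\VT$.
\item[(ii)] Let (W) fail, and let $T>0$. Then there are data $w_0^j,w_0\in C_c^\infty(\R^6)$ such that $w_0^j\to w_0$ in $X_m$, but the solutions $w^j$ do not converge to $w$ in $\mathcal D'((0,T)\times\R^6)$. The datum $w_0$ can be taken arbitrarily small.
\end{enumerate}
\end{theorem}

The solutions in (ii) are those given by (i) for the weight $\jp v^2$.

\subsection{A-priori estimates for the electric field}

In this subsection $m$ has order $5/4$ and satisfies (W). The functions $\diver_xg_0$ with $g_0\in C_c^\infty(\R^6;\R^3)$ are dense in $X$, because an element orthogonal to all of them is independent of $x$. We may therefore write
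\begin{equation}\label{eq:split}
w_0=\bar w_0+\diver_xg_0,\qquad\|\bar w_0\|_X<\delta_0 .
\end{equation}
Let $\bar V=\Phi(\bar V,\bar w_0)$ be the potential given by Corollary \ref{cor:fixed}(c), so that $\|\bar V\|_{2,T}\le1$. Constants may now depend on $m$ and $g_0$. The point of the next lemma is that they do not depend on $V$.

\begin{lemma}\label{lem:field}
For all $V\in\VT$ and almost all $t$,
\[
\|\nabla(\Phi(V,w_0)-\bar V)(t)\|_2\le C+C\,\I\big(|\bar V|_1+\|\nabla(V-\bar V)\|_2\big)(t).
\]
\end{lemma}

\begin{proof}
We prove this for any $\bar V$ in the unit ball of $\VT$, with $\Phi(\bar V,\bar w_0)$ in place of $\bar V$ on the left side. Truncate $V$ and $\bar V$ to the same annulus, and approximate $\bar w_0$. By the continuity of $\Phi$ and Fatou's lemma, it suffices to treat regular potentials and Schwartz data.

Let $w=\U_Vw_0$ and $u=w-\U_{\bar V}\bar w_0$. By \eqref{eq:L2}, $\|w\|_2+\|u\|_2\le C$. Moreover,
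\[
L_{\bar V_\lo}u=\Theta[\bar V_\hi]u+\Theta[V-\bar V]w,\qquad u(0)=\diver_xg_0 .
\]
By \eqref{eq:disp2} with $W=\bar V_\lo$, the field of the Duhamel integral is bounded by the second term of the assertion.

By \eqref{eq:div}, the homogeneous part of $u$ is $\diver_xf+\diver_vg$. Here $(f,g)$ solves \eqref{eq:system} with potential $\bar V_\lo$, with $G=0$ and with data $(g_0,0)$. Its field has $L^2$-norm at most $\|n[f]\|_2\le C\|\jp v^2f\|_2$. This is bounded, by \eqref{eq:sysenergy} for the weight $\jp v^2$.
\end{proof}

Next we gain half a derivative on the field at high frequencies, without using diffusion.

\begin{lemma}\label{lem:besov}
If $V\in\VT$ and $\|V\|_{1,T}\le K$, then $\big\|\,|\Phi(V,w_0)|_*\big\|_{L^2(0,T)}\le C(K)\|w_0\|_X$.
\end{lemma}

\begin{proof}
Again we may take $V$ regular and $w_0$ Schwartz. Let $U$ be the propagator of $L_{V_\lo}$. Then $w=\U_Vw_0$ satisfies
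\[
w(t)=U(t,0)w_0+\int_0^tU(t,t')\Theta[V_\hi]w(t')\,dt' .
\]
The first term has potential $\Phi(V_\lo,w_0)$. Since $\|V_\lo\|_{2,T}\le K$ and $|\cdot|_*\le|\cdot|_2$, it is handled by \eqref{eq:energy} and \eqref{eq:Phi}.

Let $V_1$ be the potential of the second term, and put $\varphi(r)=\min(r^{-1/2},r^{-3/2})$. By \eqref{eq:disp1}, \eqref{eq:disp2} and \eqref{eq:L2}, for all $N\ge1$,
\[
N^{3/2}\|\hat V_1(t)\|_{L^2(N<|k|\le2N)}\le C\|w_0\|_2\int_0^tN\varphi(N(t-t'))\,|V(t')|_1\,dt' .
\]
The function $\varphi$ is decreasing and integrable. So the last integral is bounded, uniformly in $N$, by a multiple of the Hardy-Littlewood maximal function of $|V|_1$ at $t$. The maximal theorem in $L^2(\R)$ finishes the proof.
\end{proof}

\subsection{A-priori estimates for the weighted norm}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Uniqueness is Corollary \ref{cor:fixed}(a). It therefore suffices to construct a solution on an arbitrary interval $[0,T]$.

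\emph{Step 1: weights of order $5/4$.} Let $V^0=\bar V$ and $V^{j+1}=\Phi(V^j,w_0)$. By Lemma \ref{lem:field} and \eqref{eq:abel}, the functions $y_j(t)=\|\nabla(V^j-\bar V)\|_{L^2(0,t;L^2)}$ satisfy
\[
y_0=0,\qquad y_{j+1}\le C+C\I y_j .
\]
They are therefore uniformly bounded, and hence $\|V^j\|_{1,T}\le C$ for all $j$. Lemma \ref{lem:besov} now bounds $|V^j|_*$ in $L^2(0,T)$. By the last statement of Lemma \ref{lem:linear},
\[
\sup_j\|\U_{V^j}w_0\|_{L^\infty(0,T;X)}\le C .
\]
Finally, we use \eqref{eq:Phi} with $b=7/4$ and the interpolation inequality $\|V\|_{7/4,T}\le C\|V\|_{1,T}^{1/4}\|V\|_{2,T}^{3/4}$. This gives
\[
\|V^{j+1}\|_{2,T}\le C\big(1+\|V^j\|_{2,T}^{3/4}\big).
\]
So the iterates are bounded in $\VT$, and Corollary \ref{cor:fixed}(b) provides a solution.

All data close to $w_0$ admit a splitting \eqref{eq:split} with the same $g_0$. Their potentials are thus uniformly bounded in $\VT$. By Corollary \ref{cor:fixed}(a) and interpolation, $V$ depends continuously on $w_0$ in the norm $\|\cdot\|_{7/4,T}$. The identity $V=\Phi(V,w_0)$ improves this to continuity in $\VT$.

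\emph{Step 2: general weights.} Define
\[
m_0(v)=\inf_{v'}m(v')\max\big(1,\jp v/\jp{v'}\big)^{5/4}\le m(v).
\]
This is a weight of order $5/4$. Let $m_{(j)}$ denote the value of $m$ at $\jp v=2^j$, $j\ge0$. Then (W) is equivalent to $\sum_j(1+j)4^jm_{(j)}^{-2}<\infty$. Since
\[
m_{0,(j)}^{-2}\le C\sum_{i\le j}2^{-5(j-i)/2}m_{(i)}^{-2},
\]
the weight $m_0$ also satisfies (W). Step 1 gives a solution in $X_{m_0}$, whose potential $V\in\VT$ depends continuously on $w_0$. By Lemma \ref{lem:linear} with $b=2$, the solution $w=\U_Vw_0$ lies in $C([0,T];X_m)$ and depends continuously on $w_0\in X_m$.
\end{proof}

\begin{corollary}
Theorem 4.1 of \cite{ADM1} holds without hypothesis (A).
\end{corollary}

\begin{proof}
By Remark \ref{rem:uncond}, the local mild solution of \cite{ADM1} is a solution in our sense for $m=\jp v^2$. It coincides with our global solution, so its $X$-norm is bounded on bounded intervals. By \cite[Corollary 3.5]{ADM1}, it can cease to exist only if this norm blows up.
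\end{proof}

\begin{remark}
The construction of $m_0$ did not use the order of $m$. Hence every datum in $X_m$, for any weight satisfying (W), has a unique global solution in $X_{m_0}$. For weights growing faster than $\jp v^2$ we do not claim that the solution stays in $X_m$.
\end{remark}

\subsection{Optimality of the weight}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Fix $0\ne h\in C_c^\infty(\R^6)$ and write $Sh$ for $t\mapsto S(t)h$. Choose $\varphi\in C_c^\infty((0,T)\times\R^6)$ with $\iiint(Sh)\nabla_v\varphi\ne0$. Define
\[
\mathcal B(V,w)=\int_0^T(\Theta[V]w,\varphi)\,dt=-\int_0^T(w,\Theta[V]\varphi)\,dt .
\]
Lemma \ref{lem:theta}(a) and the bound $\|\Theta[\psi]\varphi\|_2\le C_\varphi\|\psi\|_2$ give $\|\Theta[V]\varphi\|_{H^1}\le C(|V|_\lo+|V|_1)$. Hence
\[
|\mathcal B(V,w)|\le C\|V\|_{1,T}\|w\|_{L^\infty(0,T;H^{-1})}.
\]

\emph{Step 1: expansion for small data.} Let $\mu$ be a weight of order $2$ with $I(\mu)\le C$, and let $\|w_0\|_{X_\mu}\le C\delta$ with $\delta$ small. By Corollary \ref{cor:fixed}(c), $\|V\|_{2,T}\le C\delta$. Proposition \ref{prop:lip} and Duhamel's formula give
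\[
\|V-\Phi(0,w_0)\|_{1,T}+\|w-Sw_0\|_{L^\infty(0,T;H^{-1})}\le C\delta^2 .
\]
Therefore, uniformly in $\mu$,
\begin{equation}\label{eq:expand}
\mathcal B(V,w)=\mathcal B(\Phi(0,w_0),Sw_0)+O(\delta^3).
\end{equation}

\emph{Step 2: an unbounded functional.} For $u\in C_c^\infty$ put $\Lambda u=\mathcal B(\Phi(0,u),Sh)$. We have $\mathcal B(V,Sh)=\iint\hat V(t,k)\,k\cdot\phi(t,k)\,dk\,dt$, where
\[
\phi(t,k)=\frac{-i}{(2\pi)^3}\iint\!\!\int_{-1/2}^{1/2}e^{ik\cdot x}(S(t)h)(x,v+rk)\,\nabla_v\varphi\,dr\,dx\,dv .
\]
This function is continuous and decays rapidly in $k$, and $\nu:=\int\phi(t,0)\,dt\ne0$. By \eqref{eq:nS}, $\Lambda u=\iint\check u\,\Psi\,dk\,dv$ with
\[
\Psi(k,v)=|k|^{-2}\int_0^Td(t,k)\,e^{-i\vartheta(t)k\cdot v}\,k\cdot\phi(t,k)\,dt .
\]
As $k\to0$ and $k\cdot v\to0$, we have $|k|\Psi=\nu\cdot k/|k|+o(1)$. So $|\Psi|\ge c/|k|$ whenever $k$ lies in a fixed open cone, $|k|\le c$ and $|k\cdot v|\le c$. Hence the mean of $\int|\Psi|^2dk$ over the sphere $|v|=\rho$ is at least
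\[
c\int_0^c\min\Big(1,\frac c{r\rho}\Big)dr\ge c\,\frac{\log(e+\rho)}{\jp\rho}.
\]
Let $\lambda_R^2$ be the integral in (W) restricted to $|v|\le R$, so that $\lambda_R\to\infty$. On functions supported in $|v|\le R$, the real functional $\Lambda$ has $X_m$-norm at least $c\lambda_R$. We can thus choose real $u_R\in C_c^\infty$, supported there, with
\[
\|u_R\|_{X_m}=1/\lambda_R,\qquad\Lambda u_R\ge c>0 .
\]

\emph{Step 3: conclusion.} For $R\ge2$ let $m_R=m$ on $|v|\le R$, and continue it continuously by a multiple of $\jp v^2$. By monotonicity,
\[
I(m_R)\le\lambda_R^2+CR^2\log R/m(R)^2\le C\lambda_R^2 .
\]
So $\mu_R=\min(\lambda_Rm_R,\jp v^2)$ is a weight of order $2$, and $I(\mu_R)$, $\|h\|_{X_{\mu_R}}$ and $\|u_R\|_{X_{\mu_R}}$ are bounded uniformly in $R$.

Let $(w,V)$ and $(w^R,V^R)$ be the solutions with data $\delta h$ and $\delta(h+u_R)$. By uniqueness in $X_{\mu_R}$, the expansion \eqref{eq:expand} applies to both. It gives
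\[
\mathcal B(V^R,w^R)-\mathcal B(V,w)=\delta^2\Lambda u_R+\delta^2\mathcal B\big(\Phi(0,h+u_R),Su_R\big)+O(\delta^3).
\]
The middle term is $O(\|u_R\|_2)$, which tends to $0$. For small fixed $\delta$, the left side therefore stays above $c\delta^2/2$ as $R\to\infty$. By \eqref{eq:wfp} it equals $-\int_0^T(w^R-w,\varphi_t+A^*\varphi)\,dt$. So $w^R$ does not tend to $w$ in distributions.
\end{proof}

\subsection{Data without weight}

For general $w_0\in L^2$ some further hypothesis is thus necessary. As in \cite{ADM2}, one may assume that $S(t)w_0$ has a potential $V_0(t)$ and consider
\begin{equation}\label{eq:nonlocal}
\begin{aligned}
w(t)&=S(t)w_0+\int_0^tS(t-t')\Theta[V(t')]w(t')\,dt',\\
V(t)&=V_0(t)+\int_0^tV\big[S(t-t')\Theta[V(t')]w(t')\big]\,dt' .
\end{aligned}
\end{equation}
The last integrand is defined on $\dot H^1\times L^2$ by \eqref{eq:disp2} with $W=0$. Diffusion is not needed for this problem either. Put $y_\pm=x\pm\eta/2$, and let $L^p_\pm$ be the space of all $u$ with $\tilde u\in L^p(dy_\pm;L^2(dy_\mp))$. Set
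\[
\Sigma_T=C([0,T];L^2)\cap L^8\big(0,T;L_+^{12/5}\cap L_-^{12/5}\big).
\]

\begin{theorem}\label{thm:unweighted}
Assume \eqref{eq:coeff} and let $T>0$. If $w_0\in L^2(\R^6)$ and $V_0\in L^{4/3}(0,T;\dot H^1(\R^3))$, then \eqref{eq:nonlocal} has a unique solution $(w,V)\in\Sigma_T\times L^{4/3}(0,T;\dot H^1)$.
\end{theorem}

The hypothesis on $V_0$ follows, for example, from (A) with $\omega<3/4$. The proof is in the Appendix.

\section{Appendix}

\subsection*{Proof of Lemma \ref{lem:linear}}

Let $V$ be regular and $u$ a Schwartz function. In $(m^2u,Au)$ the transport term vanishes. The friction term is at most $\frac32\beta\|u\|_X^2$, because $v\cdot\nabla m\ge0$. By the Cauchy-Schwarz inequality for the non-negative form $q$, the diffusion terms are at most $\sigma\|u\nabla m\|_2^2\le C\|u\|_X^2$. By skew-symmetry, $(m^2u,\Theta[V]u)=(mu,[m,\Theta[V]]u)$. Lemma \ref{lem:theta} now gives both versions of \eqref{eq:energy}, and the choice $m=1$ gives \eqref{eq:L2}.

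Let $W,W'$ be regular low-frequency potentials in a bounded subset of $\VT$, with propagators $U_W,U_{W'}$. By \eqref{eq:comm} and Lemma \ref{lem:theta}(a), these are uniformly bounded for the norm $\|u\|_{X^1}=\|u\|_X+\|\nabla_{x,v}u\|_X$. Since $\|\Theta[W-W']u\|_X\le C|W-W'|_\lo\|u\|_{X^1}$, Duhamel's formula gives
\[
\|(U_W-U_{W'})(t,t')u\|_X\le C\|W-W'\|_{1,T}\|u\|_{X^1}.
\]
Together with the uniform bound on $X$, this defines $U_W(t,t')$ for all $W=W_\lo\in\VT$, strongly continuously in $(W,t,t')$.

By Lemma \ref{lem:theta}(b), $\Theta[V_\hi]$ is a bounded perturbation on $X$, with norm integrable in time. So the equation
\begin{equation}\label{eq:mild}
w(t)=U_{V_\lo}(t,0)w_0+\int_0^tU_{V_\lo}(t,t')\Theta[V_\hi]w(t')\,dt'
\end{equation}
has a unique solution in $C([0,T];X)$, which depends continuously on $(V,w_0)$ as stated. Both \eqref{eq:wfp} and the estimates pass to the limit from regular potentials.

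Conversely, let $w\in C([0,T];X)$ be a distributional solution, and let $W$ be a truncation of $V_\lo$. Then
\[
L_Ww=\Theta[V_\hi]w+\diver_v\Gamma[\nabla(V_\lo-W)]w .
\]
Test this with the solution of the adjoint equation $L_W^*\varphi=0$ that has a given Schwartz value at time $t$. By the same commutator argument, $\varphi$ is bounded in $H^1(\R^6)$ uniformly in $W$. The last term therefore disappears as $W\to V_\lo$, and $w$ satisfies \eqref{eq:mild}.\qed

\subsection*{Proof of Lemma \ref{lem:disp}}

The equation reads $f_t=Af+Mf$ with $M=i\,\delta W+B$. We use only the following facts. The function $\delta W$ is real and scalar. The function $B$ and the derivatives of $M$ of orders $1$ to $4$ are bounded by $CK$ in $L^1(0,\tau;L^\infty)$. No bound on $\delta W$ itself enters the constants.

\emph{Step 1: removal of the diffusion.} Let $S_0$ be the group obtained for $\alpha=\gamma=\sigma=0$. It is given by $S_0(t)u=e^{3\beta t}u\circ\Xi_{-t}$, where $\Xi_t(x,v)=(x+\vartheta(t)v,e^{-\beta t}v)$. Note that $e^{-3\beta t/2}S_0(t)$ is unitary.

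Let $Z_t=(Z^x_t,Z^v_t)$ solve $dZ=(Z^v,-\beta Z^v)\,dt+d\mathbf b$ with $Z_0=0$. Here $\mathbf b$ is a Brownian motion whose covariance form per unit time is $2q$. Write $\mathcal T_zu=u(\cdot-z)$. The increments $Z_t-\Xi_{t-t'}Z_{t'}$ over disjoint intervals are independent, and
\begin{equation}\label{eq:stoch}
S(t-t')=\mathbb E\big[\mathcal T_{Z_t-\Xi_{t-t'}Z_{t'}}\big]S_0(t-t')=\mathbb E\big[\mathcal T_{Z_t}S_0(t-t')\mathcal T_{-Z_{t'}}\big].
\end{equation}
Inserting this into the Dyson series gives $f(\tau)=\mathbb E[\mathcal T_{Z_\tau}f^Z(\tau)]$. Here $f^Z$ solves the diffusion-free equation with the same datum and with the multiplier $M(t,x+Z^x_t,\eta)$. This multiplier obeys the same bounds as $M$, and translations preserve $\|n[\cdot]\|_2$. We may therefore assume $S=S_0$.

\emph{Step 2: commutators.} Regard $x$, $v$, $\xi=-i\nabla_x$ and $\eta=-i\nabla_v$ as operators. Then
\begin{equation}\label{eq:heis}
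x(t):=S_0(-t)xS_0(t)=x+\vartheta(t)v,\qquad
\eta(t):=S_0(-t)\eta S_0(t)=e^{\beta t}(\eta-\vartheta(t)\xi).
\end{equation}
Write $f(t)=S_0(t)\Omega(t)f(0)$. Then $\Omega(0)$ is the identity and
\[
\Omega'(t)=M(t,x(t),\eta(t))\,\Omega(t).
\]
The generator is the sum of a skew-adjoint operator and an operator of norm $\|B(t)\|_\infty$. So its propagator is bounded by $e^{CK}$ on $L^2$. Put
\[
Q=x+r\eta,\qquad P=\xi-\eta/\vartheta(\tau).
\]
For $0\le t\le\tau$ we have $\vartheta(t)\le\vartheta(\tau)$. Hence the commutators of the components of $P,Q$ with those of $x(t),\eta(t)$ are scalars bounded by $C$. A $j$-fold commutator of the generator with components of $P,Q$ is therefore a combination, with bounded coefficients, of $j$-th derivatives of $M$ evaluated at $(x(t),\eta(t))$. We commute the equation for $\Omega$ and use Duhamel's formula and induction. This shows that $\Omega:=\Omega(\tau)$ and its iterated commutators with $P,Q$ up to order $4$ are bounded on $L^2$ by $C(K)$.

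\emph{Step 3: the density.} Let $H=L^2(\R^3_\eta)$ and
\[
(Ju)(y,\eta)=e^{-iy\cdot\eta/\vartheta(\tau)}\,\tilde u(y-r\eta,\eta).
\]
The map $J$ is a constant multiple of a unitary map onto $L^2(\R^3_y;H)$. It turns $Q$ into $y$ and $P$ into $-i\nabla_y$. By \eqref{eq:nS} and the substitution $\eta=\vartheta(\tau)\xi$,
\[
\|n[S_0(\tau)u]\|_2=c\,\vartheta(\tau)^{-3/2}\Big\|\int Ju\,dy\Big\|_H .
\]
Moreover, $\|Jf(0)\|_{L^1(\R^3;H)}=\|a(y)Jh\|_{L^1(\R^3;H)}\le C\|a\|_2\|h\|_2$. We keep the name $\Omega$ for $J\Omega J^{-1}$. It remains to show that, for Schwartz functions $u$,
\begin{equation}\label{eq:L1}
\Big\|\int\Omega u\,dy\Big\|_H\le C\|u\|_{L^1(\R^3;H)} .
\end{equation}

Let $Y(y)=e^{-|y|}/(4\pi|y|)$, so that $u=(1-\Delta_y)(Y*u)$. Derivatives in $y$ integrate to zero. Therefore
\[
\int\Omega u\,dy=\int\Omega_1(Y*u)\,dy,\qquad\Omega_1=\Omega-\sum_j[[\Omega,\partial_{y_j}],\partial_{y_j}].
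\]
By Step 2, $\Omega_1$ and its commutators with $y$ up to order $2$ are bounded. So, uniformly in $y_0\in\R^3$,
\[
\Big\|\int\Omega_1u'\,dy\Big\|_H\le C\|\jp{y-y_0}^2\Omega_1u'\|_2\le C\|\jp{y-y_0}^2u'\|_2 .
\]
Apply this to $u'=Y(\cdot-y_0)u(y_0)$ and integrate over $y_0$. Since $\jp y^2Y\in L^2(\R^3)$, we obtain \eqref{eq:L1}.\qed

\subsection*{Proof of Theorem \ref{thm:unweighted}}

By \eqref{eq:heis}, the operators $y_\pm(t)=S_0(-t)y_\pm S_0(t)$ satisfy
\[
[y_{\pm,j}(t),y_{\pm,k}]=\pm\tfrac i2\vartheta(t)(1+e^{\beta t})\delta_{jk}.
\]
By the Stone-von Neumann theorem, they are unitarily equivalent, up to multiplicity, to a rescaled momentum and position in $L^2(\R^3)$. There the Hilbert-Schmidt norm of a product of a function of momentum and a function of position is explicit. This gives
\[
\|a(y_\pm)S_0(t)a'(y_\pm)\|_{L^2\to L^2}\le C|t|^{-3/2}\|a\|_2\|a'\|_2,\qquad |t|\le T .
\]
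Equivalently, $S_0(t)$ maps $L^1_\pm$ to $L^\infty_\pm$ with norm at most $C|t|^{-3/2}$.

The $TT^*$ argument (cf.\ \cite{KT}) shows that $u\mapsto S_0(\cdot)u$ is bounded from $L^2$ to $\Sigma_T$. By duality and the Christ-Kiselev lemma \cite{CK}, the Duhamel operator is bounded from $L^{8/7}(0,T;L_\pm^{12/7})$ to $\Sigma_T$. Translations are isometries of $L^p_\pm$. So by \eqref{eq:stoch} both bounds hold for $S$ as well.

H\"older's inequality and the embedding $\dot H^1\subset L^6$ give
\[
\|V(y_\pm)w\|_{L^{8/7}L_\pm^{12/7}}\le C\|V\|_{L^{4/3}\dot H^1}\|w\|_{L^8L_\pm^{12/5}} .
\]
Subdividing $[0,T]$, we see that the first equation of \eqref{eq:nonlocal} has a unique solution $w_V\in\Sigma_T$ for each $V\in L^{4/3}(0,T;\dot H^1)$. Write $|V|_{(t)}$ for the norm in $L^{4/3}(0,t;\dot H^1)$. On bounded sets of potentials,
\[
\|w_V-w_{V'}\|_{L^\infty(0,t;L^2)}\le C|V-V'|_{(t)} .
\]
By approximation with regular potentials, $w_V$ satisfies \eqref{eq:L2}.

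Let $\Phi_0(V)$ be the right side of the second equation of \eqref{eq:nonlocal}, with $w=w_V$. By \eqref{eq:disp2} and \eqref{eq:abel},
\[
|\Phi_0(V)|_{(t)}\le|V_0|_{(T)}+C\|w_0\|_2\,\I\big(|V|_{(\cdot)}\big)(t),
\]
with $C$ independent of $V$. So the iterates of $\Phi_0$ starting from $0$ are bounded. On bounded sets the same estimates give
\[
|\Phi_0(V)-\Phi_0(V')|_{(t)}\le C\,\I\big(|V-V'|_{(\cdot)}\big)(t).
\]
Hence the iterates converge to a fixed point, and this fixed point is unique.\qed

\end{document}
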